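\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\setA}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[Exact rate of max-relaxation]{The exact rate of convergence of the max-relaxation procedure for Barabanov norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozyakin's max-relaxation procedure builds a Barabanov norm of an irreducible set of $m\times m$ matrices, together with two-sided bounds for the joint spectral radius. Its rate of convergence was left open. We prove that for the usual averaging functions the worst-case error after $n$ steps has exact order $n^{-2/(m+1)}$. The upper estimate holds for every compact matrix set that has a Barabanov norm. The lower estimate holds for every averaging function and needs only $m+1$ matrices. For an individual compact set the error is $o(n^{-2/(m+1)})$, and this is also best possible. If two suitable averaging functions are used in turn, the error becomes $O(1/n)$, with a constant independent of the dimension. For the convergence of the norms themselves no universal rate exists.
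\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Let $\setA$ be a nonempty compact (for instance, finite) set of real $m\times m$ matrices, $m\ge2$, and let $\setA^{n}$ be the set of products of $n$ of its elements. The \emph{joint spectral radius} \cite{RS} of $\setA$ is
\[
\rho(\setA)=\lim_{n\to\infty}\max_{\Pi\in\setA^{n}}\|\Pi\|^{1/n}.
\]
The set is \emph{irreducible} if no proper nonzero subspace is invariant under all its matrices. It will be convenient to write norms as functions and to put
\[
Tf(x)=\max_{A\in\setA}f(Ax).
\]
A norm $f^{*}$ is a \emph{Barabanov norm} if $Tf^{*}=\rho f^{*}$ for some $\rho>0$. In this case $\rho=\rho(\setA)$.

\begin{theorem}[Barabanov \cite{Bar}, see also \cite{Wirth}]
Every irreducible compact matrix set has a Barabanov norm.
\end{theorem}

When $\setA$ has a dominant product with a unique simple leading eigenvalue, a Barabanov norm can be found in finitely many steps \cite{GP,GZ,Prot}. Kozyakin \cite{Koz} proposed an iteration, the max-relaxation procedure, which needs no such assumption. He proved that for every finite irreducible set it converges to a Barabanov norm and gives monotone bounds $\rho_n^{-}\le\rho(\setA)\le\rho_n^{+}$ tending to $\rho(\setA)$. He asked how fast these bounds converge, how the procedure depends on the dimension, the number of matrices and the averaging function, and how accurate the computed norms are. The later convergence theorems for this and related procedures \cite{KozLin,KozNotes} also contain no rate.

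Rates are known for other iterations of monotone homogeneous maps. Gaubert and Stott \cite{GS} obtained a residual $O(n^{-1/2})$ for a projective Krasnoselskii--Mann iteration; see also \cite{AGMM}. For Markov decision processes, Lee and Ryu \cite{LR} obtained $O(1/n)$ by Halpern's iteration, with upper and lower estimates differing by a factor $8$. In our setting both methods take geometric means of norms, and these need not be norms. Allamigeon, Gaubert, Katz and Skomra \cite{AGKS} reach $O(1/n)$ with suprema and infima of normalized orbits, using two different vectors to certify the upper and the lower bound. None of these results applies to max-relaxation.

In this paper we find the exact rate of max-relaxation. It depends on the dimension, and for $m\ge4$ it is slower than $n^{-1/2}$. We then show how to choose the relaxation parameters so that a single norm certifies both bounds with error $O(1/n)$, and we find the best dimension-free constant in this estimate.

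The paper is organized as follows. Section~\ref{S-scheme} recalls the procedure and states the results. Main Theorem is proved in Section~\ref{S-proof}, and the accelerated schemes are treated in Section~\ref{S-fast}. Section~\ref{S-slow} constructs matrix sets with slow convergence. Section~\ref{S-rem} lists what remains open.

\section{Max-relaxation scheme and its rate of convergence}\label{S-scheme}

Below, maxima and minima of ratios of norms are taken over $x\ne0$, $|x|$ is the Euclidean norm, and $\be_i$ are the coordinate vectors. The quantity
\[
d(f,h)=\log\max\frac fh-\log\min\frac fh
\]
is the logarithm of the eccentricity of $f$ with respect to $h$. Fix a norm $f_0$ and a vector $\bar x\neq0$. One step of the procedure has two parts.

\medskip
\textbf{MR1:} \emph{compute}
\[
\rho_n^{+}=\max\frac{Tf_n}{f_n},\qquad \rho_n^{-}=\min\frac{Tf_n}{f_n},
\]
\emph{and choose a parameter $\gamma_n>0$;}

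\textbf{MR2:} \emph{put}
\[
f_{n+1}=\max\{f_n,\ \gamma_n^{-1}Tf_n\},\qquad f^{\circ}_{n+1}=f_{n+1}/f_{n+1}(\bar x).
\]

In \cite{Koz} the parameters are $\gamma_n=\gamma(\rho_n^{-},\rho_n^{+})$, where $\gamma$ is an \emph{averaging function}. This means that $\gamma(t,s)$ is continuous for $t,s>0$, equals $t$ when $s=t$, and otherwise lies strictly between $t$ and $s$. We measure the error by
\[
\delta_n=\log(\rho_n^{+}/\rho_n^{-}).
\]
For $0<\theta\le1/2$, call the parameters \emph{$\theta$-balanced} if
\[
\theta\delta_n\le\log(\gamma_n/\rho_n^{-})\le(1-\theta)\delta_n\quad\text{for all }n.
\]
The three means suggested in \cite{Koz} give balanced parameters. For the geometric mean $\theta=1/2$. For the arithmetic and harmonic means one can take $\theta=1/(2+2\delta_0)$, because $\delta_n\le\delta_0$ and $-\log\frac{1+e^{-\delta}}2\ge\frac{\delta}{2+2\delta}$.

\begin{main}
Let the compact set $\setA$ have a Barabanov norm $f^{*}$, and let $d(f_0,f^{*})\le D$.

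\textup{(i)} If the parameters are balanced, or are given by any averaging function, then $\rho_n^{-}\uparrow\rho(\setA)$, $\rho_n^{+}\downarrow\rho(\setA)$, and $f_n^{\circ}$ converges to a Barabanov norm uniformly on bounded sets.

\textup{(ii)} If the parameters are $\theta$-balanced, then
\begin{equation}\label{E-main}
\delta_n\le C\max\Bigl\{\frac Dn,\ \Bigl(\frac Dn\Bigr)^{2/(m+1)}\Bigr\},\qquad n\ge1,
\end{equation}
where $C$ depends only on $m$ and $\theta$. Moreover, $\delta_n=o(n^{-2/(m+1)})$.
\end{main}

Thus irreducibility is replaced by the necessary condition that a Barabanov norm exist, and the number of matrices plays no role. Neither estimate in (ii) can be improved, whichever averaging function is used.

\begin{theorem}\label{T-sharp}
Let $m\ge2$ and let the parameters be given by an arbitrary averaging function.

\textup{(i)} There is $c>0$, depending only on $m$, with the following property. For all $n\ge1$ and $0<D\le1$ there are an irreducible set of $m+1$ matrices, a Barabanov norm $f^{*}$ of it, and a norm $f_0$ with $d(f_0,f^{*})\le D$, such that
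\[
\delta_n\ge c\min\{D,\ (D/n)^{2/(m+1)}\}.
\]

\textup{(ii)} For every positive sequence $\psi_n\to0$ there are an irreducible compact set and a norm $f_0$ such that $\delta_n\ge\psi_n n^{-2/(m+1)}$ for infinitely many $n$.
\end{theorem}

We shall see that always $\delta_n\le2D$. Hence, for the three classical means and $D\le1$, the worst-case error equals $\min\{D,(D/n)^{2/(m+1)}\}$ up to factors depending only on $m$. The influence of the dimension disappears when two averaging functions alternate.

\begin{theorem}\label{T-fast}
Let $\setA$, $f_0$ and $D$ be as in Main Theorem.

\textup{(i)} Let $\gamma_n=(\rho_n^{-})^{1-t_n}(\rho_n^{+})^{t_n}$, where $t_n=1/3$ for even $n$ and $t_n=2/3$ for odd $n$. Then $f_n^{\circ}$ converges to a Barabanov norm and $\delta_n\le36D/(n+1)$ for all $n$.

\textup{(ii)} Let $n=2p$, and make $p$ steps with each of the parameters
\[
\Gamma_{+}=\Bigl(\max\frac{T^{p+1}f_0}{f_0}\Bigr)^{1/(p+1)},\qquad
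\Gamma_{-}=\Bigl(\min\frac{T^{p+1}f_0}{f_0}\Bigr)^{1/(p+1)}.
\]
Then $\delta_n\le4D/(n+2)$.

\textup{(iii)} For all $n$, $m\ge n+2$ and $D>0$ there are an irreducible pair of matrices and a norm $f_0$ with $d(f_0,f^{*})\le D$ such that $\delta_n\ge4D/(n+2)$ for every choice of the parameters.
\end{theorem}

For irreducible sets these estimates are a priori ones, since $D$ can be bounded through a measure of irreducibility of the kind used in \cite{KozApr}. Take $\chi>0$ such that, whenever $f_0(x)=1$, the absolutely convex hull of the vectors $(\rho_0^{+})^{-s}\Pi x$, $\Pi\in\setA^{s}$, $0\le s<m$, contains the $f_0$-ball of radius $\chi$. On this hull $f^{*}\le f^{*}(x)$, so $d(f_0,f^{*})\le\log(1/\chi)$.

\section{Proof of Main Theorem}\label{S-proof}

We count the steps during which $\delta_n$ stays close to a given value $\eps$. Section~\ref{S-mon} collects the monotonicity properties of the procedure. In Section~\ref{S-budget} we show that during all these steps together the norm grows by a factor at most $e^{2D}$. Yet each step multiplies the norm by at least $e^{\theta\eps}$ at some point. In Section~\ref{S-chain} we bound the length of such a chain of norms, and Section~\ref{S-fin} completes the proof.

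Put $\rho=\rho(\setA)$, scale $f^{*}$ so that $f^{*}\le f_0\le e^{D}f^{*}$, and write
\[
a_n=\log(\rho_n^{+}/\rho),\qquad b_n=\log(\rho/\rho_n^{-}),\qquad g_n=\log(\gamma_n/\rho).
\]
Then $\delta_n=a_n+b_n$.

\subsection{Monotonicity properties}\label{S-mon}

The operator $T$ is monotone and homogeneous, and it preserves maxima. Hence the operators $M_\gamma f=\max\{f,\gamma^{-1}Tf\}$ are monotone and homogeneous, and they commute with $T$ and with each other. Also
\begin{equation}\label{E-Tk}
e^{-D}f_0\le\rho^{-k}T^{k}f_0\le e^{D}f_0,\qquad k\ge0.
\end{equation}
The first lemma is essentially contained in \cite{Koz}.

\begin{lemma}\label{L-mon}
For arbitrary positive parameters, the sequences $a_n$ and $b_n$ are nonincreasing and lie in $[0,D]$, and
\begin{equation}\label{E-P}
P_nf^{*}\le f_n\le e^{D}P_nf^{*},\qquad P_n=\prod_{j<n}\max\{1,e^{-g_j}\}.
\end{equation}
If $\delta_n\to0$, then $f_n^{\circ}$ converges to a Barabanov norm uniformly on bounded sets.
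\end{lemma}

\begin{proof}
Applying $M_{\gamma_n}$ to $\rho_n^{-}f_n\le Tf_n\le\rho_n^{+}f_n$ proves the monotonicity. Iterating the same inequalities gives $\rho_n^{-}\le\rho\le\rho_n^{+}$, because $T^kf_n$ grows like $\rho^k$. By \eqref{E-Tk}, $a_0,b_0\le D$.

Every Barabanov norm $h$ satisfies $M_\gamma h=\max\{1,\rho/\gamma\}h$. This gives \eqref{E-P}, and shows that $d(f_n,h)$ is nonincreasing. By \eqref{E-P} and the Arzel\`a--Ascoli theorem, a subsequence of $f_n^{\circ}$ converges to a norm $h$. If $\delta_n\to0$, then $Th=\rho h$. So $d(f_n,h)\to0$ along the whole sequence, and $f_n^{\circ}\to h$.
\end{proof}

\subsection{Relations between $\gamma_n$ and $\rho$}\label{S-budget}

Since the steps commute, any chosen subset of them may be performed first.

\begin{lemma}\label{L-subset}
Let $J\subseteq\{0,\dots,n-1\}$ have $s$ elements, and let $c=\prod_{j\in J}\gamma_j^{-1}$. Then
\[
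\rho_n^{+}\le\max\Bigl\{\max_{j\in J}\gamma_j,\ c\max\frac{T^{s+1}f_0}{f_0}\Bigr\},\qquad
\rho_n^{-}\ge\min\Bigl\{\min_{j\in J}\gamma_j,\ c\min\frac{T^{s+1}f_0}{f_0}\Bigr\}.
\]
If $J$ is empty, the first entries are omitted.
\end{lemma}

\begin{proof}
Let $h$ be the result of applying the operators $M_{\gamma_j}$, $j\in J$, to $f_0$. The remaining steps turn $h$ into $f_n$, so by Lemma~\ref{L-mon} it suffices to bound $Th/h$. We have
\[
h=\max_{0\le k\le s}c_kT^{k}f_0,\qquad Th=\max_{0\le k\le s}c_kT^{k+1}f_0,
\]
where $c_k$ is the product of the $k$ largest numbers $\gamma_j^{-1}$, $j\in J$. For $k<s$, match the $k$th term of $Th$ with the $(k+1)$st term of $h$. Their ratio $c_k/c_{k+1}$ is one of the $\gamma_j$, $j\in J$. The two terms left over have ratio $c\,T^{s+1}f_0/f_0$. The ratio of two maxima lies between the least and the greatest ratio of matched terms.
\end{proof}

\begin{corollary}\label{C-budget}
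Let the parameters be $\theta$-balanced, $p\le q$ and $\delta_q>(1-\theta)\delta_p$. Then
\[
\sum_{p\le j<q}\max\{g_j,0\}\le D-a_q,\qquad \sum_{p\le j<q}\max\{-g_j,0\}\le D-b_q.
\]
\end{corollary}

\begin{proof}
For $p\le j<q$ we have $a_j-g_j\ge\theta\delta_j>\delta_j-\delta_q\ge a_j-a_q$, so $g_j<a_q$. Apply Lemma~\ref{L-subset} with $n=q$ and $J=\{j\in[p,q):g_j>0\}$. The first entry of the maximum is smaller than $\rho_q^{+}$, so \eqref{E-Tk} gives $a_q\le D-\sum_Jg_j$. In the same way $-g_j<b_q$, and the set $J=\{j\in[p,q):g_j<0\}$ gives $b_q\le D+\sum_Jg_j$.
\end{proof}

\subsection{Increasing chains of norms}\label{S-chain}

Put $\phi(\tau)=\min\{\tau,\tau^{(m+1)/2}\}$. The next lemma uses two devices from polyhedral approximation of convex bodies: passing to an outer parallel body \cite{Dud,BI}, and counting increments of volume, as in the analysis of adaptive methods (see \cite{Kam}).

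\begin{lemma}\label{L-chain}
Let $h_0\le h_1\le\dots\le h_N\le e^{L}h_0$ be norms in $\R^m$, and let $\tau_j=\log\max(h_{j+1}/h_j)$. Then $\sum_{j<N}\phi(\tau_j)\le C_mL$, where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $m$. Let $K_j$ be the symmetric convex body with support function $h_j$, and let $B$ be the Euclidean unit ball.

Suppose first that $e^{L}\le2m$. By John's theorem we may choose coordinates in which $B\subseteq K_0\subseteq\sqrt m\,B$. For each $j$ there are a unit vector $u$ and a point $x\in K_{j+1}$ with
\[
\ip xu=e^{\tau_j}h_j(u)\ge h_j(u)+\tau_j.
\]
The cap $\{x+w:\ w\in B,\ \ip wu>1-\min\{\tau_j,1\}\}$ lies in $K_{j+1}+B$ and misses $K_j+B$. Its volume is at least a constant times $\min\{\tau_j,1\}^{(m+1)/2}$. Since $\tau_j\le\log2m$, this is at least a constant times $\phi(\tau_j)$. The caps are disjoint, and their total volume is at most
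\[
\vol(K_N+B)-\vol(K_0+B)\le(e^{mL}-1)\vol(K_0+B)\le\mathrm{const}\cdot L.
\]
This settles the first case.

In general, cut the chain into consecutive blocks. A block starting at $i$ ends at the first $k$ for which $\lambda=\max(h_k/h_i)>2m$, and the next block starts at $k$. The final incomplete block contributes at most $\mathrm{const}\cdot L$ by the first case. A complete block contributes at most
\[
\mathrm{const}+\tau_{k-1}\le\mathrm{const}+\log\lambda\le\mathrm{const}\cdot\log(\lambda/m).
\]
For such a block choose a unit vector $u$ and $x\in K_k$ with $\ip xu=\lambda h_i(u)$. Let $V$ be the $(m-1)$-volume of $K_i\cap u^{\perp}$. By Brunn's theorem no parallel section is larger, so $\vol K_i\le2h_i(u)V$. The double cone over this section with vertices $\pm x$ lies in $K_k$ and has volume $2\lambda h_i(u)V/m$. Hence $\lambda/m\le\vol K_k/\vol K_i$, and the sum of $\log(\lambda/m)$ over the complete blocks is at most $mL$.
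\end{proof}

\subsection{Completion of the proof}\label{S-fin}

Let the parameters be $\theta$-balanced. For $\eps>0$, the set
\[
I(\eps)=\{j:\ \eps\le\delta_j<\eps/(1-\theta)\}
\]
consists of consecutive integers. Let $p\le q$ belong to it. Corollary~\ref{C-budget} gives $P_q/P_p\le e^{D}$, so $f_q\le e^{2D}f_p$ by \eqref{E-P}. For $p\le j<q$ we have $\max(f_{j+1}/f_j)=\rho_j^{+}/\gamma_j\ge e^{\theta\eps}$. Lemma~\ref{L-chain} therefore yields
\[
(q-p)\,\theta^{(m+1)/2}\phi(\eps)\le(q-p)\,\phi(\theta\eps)\le2C_mD.
\]
Since also $\phi(\eps)\le\delta_p\le2D$, we get $\#I(\eps)\le C'D/\phi(\eps)$ with $C'=C'(m,\theta)$.

If $\delta_n>0$, the indices $0,\dots,n$ are covered by the sets $I((1-\theta)^{-k}\delta_n)$, $k\ge0$. As $\phi(\lambda\eps)\ge\lambda\phi(\eps)$ for $\lambda\ge1$, summation over $k$ gives $(n+1)\phi(\delta_n)\le C'D/\theta$. This implies \eqref{E-main}.

In particular $\delta_n\to0$, and by Lemma~\ref{L-mon} the norms $f_n^{\circ}$ tend to a Barabanov norm $h$. Now apply \eqref{E-main} with $f_{\lfloor n/2\rfloor}$ as the initial norm. Since $d(f_{\lfloor n/2\rfloor},h)\to0$, we obtain $\delta_n=o(n^{-2/(m+1)})$.

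Finally, let the parameters be given by an arbitrary averaging function, and suppose that $\lim\delta_n>0$. Then the numbers $\log(\gamma_n/\rho_n^{-})/\delta_n$ lie in $(0,1)$ and have a limit in $(0,1)$. So the parameters are balanced and $\delta_n\to0$, a contradiction. Lemma~\ref{L-mon} now gives (i). \qed

\section{Accelerated schemes}\label{S-fast}

Corollary~\ref{C-budget} shows that convergence can be slow only when the parameters stay very close to $\rho$. Two well separated parameters cannot both be close to $\rho$.

\begin{proof}[Proof of Theorem~\ref{T-fast}]
(i) The parameters are $1/3$-balanced, so the norms converge. From $g_j=t_ja_j-(1-t_j)b_j$ we get $|g_j|\le2\delta_j/3$ and
\[
g_{j+1}-g_j=(t_{j+1}-t_j)\delta_{j+1}-t_j(a_j-a_{j+1})+(1-t_j)(b_j-b_{j+1}).
\]
For either parity of $j$ this implies
\[
3(|g_j|+|g_{j+1}|)\ge\delta_{j+1}-(\delta_j-\delta_{j+1}).
\]
Let $p\le q$ belong to $I(\eps)$, defined with $\theta=1/3$. Corollary~\ref{C-budget} gives $\sum_{p\le j<q}|g_j|\le2D-\delta_q$. Summing over $p\le j<q$, we obtain
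\[
\sum_{j=p+1}^{q}\delta_j-(\delta_p-\delta_q)\le6(2D-\delta_q)+2\delta_q.
\]
Thus $\sum_{j=p}^{q}\delta_j\le12D+2\delta_p-5\delta_q\le12D$, and $\#I(\eps)\le12D/\eps$. If $\delta_n>0$, summation over $\eps=(3/2)^{k}\delta_n$, $k\ge0$, gives $n+1\le36D/\delta_n$.

(ii) Lemma~\ref{L-subset}, applied to each of the two groups of steps, gives $\Gamma_{-}\le\rho_n^{-}\le\rho_n^{+}\le\Gamma_{+}$. By \eqref{E-Tk}, $\log(\Gamma_{+}/\Gamma_{-})\le2D/(p+1)$.

(iii) Index the coordinates modulo $m$. Let $P\be_i=\be_{i-1}$ and
\[
\setA=\{P,\ e^{-D}\be_0\be_0^{T}\},\qquad f_0(x)=\max\{e^{D}|x_0|,\ \|x\|_\infty\}.
\]
The products span all matrices, so $\setA$ is irreducible. If $d(f,\|\cdot\|_\infty)\le D$, then $Tf=f\circ P$. Hence $\|\cdot\|_\infty$ is a Barabanov norm, $\rho=1$, and $f_n=\max_{0\le s\le n}c_sf_0\circ P^{s}$ with some $c_s>0$. Let $c_k$ be the largest coefficient. Then $f_n(\be_k)=c_ke^{D}$ and $f_n(\be_{-1})=f_n(\be_{n+1})=c_k$. Since $Tf_n(\be_i)=f_n(\be_{i-1})$, we get $a_n\ge D/(n+1-k)$ and $b_n\ge D/(k+1)$. The sum is at least $4D/(n+2)$.
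\end{proof}

The upper bound $\Gamma_{+}$ in (ii), taken alone, comes from a known construction; see \cite[Section~4]{KozNotes} and \cite{AGKS}. Commutativity is what allows one norm to carry both bounds.

\section{Matrix sets with slow convergence}\label{S-slow}

Both parts of Theorem~\ref{T-sharp} use the same mechanism. A periodic trajectory runs through about $\eps^{-(m-1)/2}$ points that are $\sqrt\eps$-separated on a curved surface, and this keeps $\rho_n^{+}$ constant. In one other direction the initial norm is too large, and this keeps $\rho_n^{-}$ constant. The parameter lies below $\rho$ by only about $\eps^{(m+1)/2}$, so this state lasts for about $\eps^{-(m+1)/2}$ steps.

\subsection{A long cycle generated by $m$ matrices}

Fix an integer $M\ge2$ and put $\kappa=1/(4M)$. A \emph{word} is a formal product of matrices, possibly empty. Inequalities between vectors or matrices are entrywise.

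\begin{lemma}\label{L-clock}
Let $k\ge1$ and $N=M^{k-1}$. There are nonnegative $k\times k$ matrices $B_1,\dots,B_k$, and $N$-periodic sequences of nonnegative vectors $v_i,y_i\in\R^k$ and of indices $l_i$, with the following properties.
\begin{itemize}
\item[(C1)] $B_{l_i}v_i=v_{i+1}$, $B_{l_i}^{T}y_{i+1}=y_i$, $\ip{y_i}{v_i}=1$, $(v_i)_1(y_i)_1\ge2^{1-k}$, and $B_1=v_0y_{-1}^{T}$.
\item[(C2)] Call the words $B_{l_{i+s-1}}\cdots B_{l_i}$, $s\ge0$, \emph{regular at $i$}. A word $\Pi$ of length $s$ satisfies $\ip{y_j}{\Pi v_i}\le1-2^{-k}\kappa^{2}$, unless it is regular at $i$ and $j\equiv i+s\pmod N$.
\item[(C3)] Both $\max_i|\ip{v_i}x|$ and $\max_i|\ip{y_i}x|$ are at least $c_k|x|$, where $c_k>0$ does not depend on $M$.
\item[(C4)] $(\Pi v_0)_1\le(v_0)_1$ for every word $\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction imitates a counter with $k-1$ digits in base $M$. For $k=1$ take $B_1=v_i=y_i=1$. To pass from $k$ to $k+1$, introduce the block diagonal matrices
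\begin{gather*}
E_t=\diag\left(e^{-t}\begin{pmatrix}1\\t\end{pmatrix},I_{k-1}\right),\qquad
F_t=\diag\left(e^{t}\begin{pmatrix}1-t\\1\end{pmatrix},I_{k-1}\right),\\
G=\diag\left(e^{-\kappa}\begin{pmatrix}1&0\\ \kappa&1\end{pmatrix},I_{k-1}\right),\qquad
\Lambda(u)=\diag\bigl((1+u)e^{-u},I_{k-1}\bigr).
\end{gather*}
Here $E_t$ and $F_t$ have size $(k+1)\times k$, and
\begin{equation}\label{E-EFG}
GE_t=E_{t+\kappa},\qquad G^{T}F_{t+\kappa}=F_t,\qquad F_t^{T}E_s=\Lambda(s-t).
\end{equation}
For $u\ge-1$ we have $0\le\Lambda(u)\le I$. If also $|u|\ge\kappa$, then $(1+u)e^{-u}\le1-\kappa^{2}/3$.

Put $t_p=1/4+p\kappa\in[1/4,1/2)$ for $0\le p<M$, and define
\begin{gather*}
B'_l=E_{t_0}B_lF_{t_{M-1}}^{T}\quad(l\le k),\qquad B'_{k+1}=G,\\
v'_{Mi+p}=E_{t_p}v_i,\qquad y'_{Mi+p}=F_{t_p}y_i.
\end{gather*}
Let $l'_{Mi+p}$ be $k+1$ for $p<M-1$, and $l_i$ for $p=M-1$. Then (C1) follows from \eqref{E-EFG} and $1-t_p\ge1/2$.

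Write a word as $\Pi'=G^{j_s}B'_{r_s}\cdots G^{j_1}B'_{r_1}G^{j_0}$ with all $r_\nu\le k$. By \eqref{E-EFG},
\begin{equation}\label{E-word}
\ip{y'_{Mj+q}}{\Pi'v'_{Mi+p}}=\ip{y_j}{\Lambda(u_s)B_{r_s}\cdots\Lambda(u_1)B_{r_1}\Lambda(u_0)v_i}.
\end{equation}
For $s\ge1$ we have $u_0=(p+j_0-M+1)\kappa$, $u_\nu=(j_\nu-M+1)\kappa$ when $0<\nu<s$, and $u_s=(j_s-q)\kappa$. For $s=0$ we have $u_0=(p+j_0-q)\kappa$. In all cases $u_\nu\ge-1/4$, so replacing a factor $\Lambda(u_\nu)$ by $I$ does not decrease \eqref{E-word}.

By the induction hypothesis, the bound in (C2) therefore holds unless $B_{r_s}\cdots B_{r_1}$ is regular at $i$ and $j\equiv i+s\pmod N$. Suppose this is so. If some $u_\nu\ne0$, then \eqref{E-word} is at most
\[
\ip{y_{i+\nu}}{\Lambda(u_\nu)v_{i+\nu}}\le1-2^{1-k}\kappa^{2}/3\le1-2^{-k-1}\kappa^{2}.
\]
If all $u_\nu$ vanish, then $\Pi'$ is regular at $Mi+p$ and has length $Ms+q-p$, which is the excluded case. This proves (C2).

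Since $t_{M-1}-t_0\ge1/8$, the quantity $\max\{|E_{t_0}^{T}x|,|E_{t_{M-1}}^{T}x|\}$ is at least an absolute constant times $|x|$. The same holds for $F_t$, and (C3) follows. Finally, $\Pi'v'_0\le G^{j_s}E_{t_0}B_{r_s}\cdots B_{r_1}v_0$. The first coordinate of this vector is at most $e^{-t_0}(v_0)_1=(v'_0)_1$, which proves (C4).
\end{proof}

\subsection{Finite sets: proof of Theorem~\ref{T-sharp}(i)}

Use Lemma~\ref{L-clock} with $k=m$, so that $B_m=G$ and $N=M^{m-1}$. Let $0<\eps\le2^{-m}\kappa^{2}$ and $0<\tau\le1/4$; these numbers and $M$ are chosen at the end. Put
\[
\beta=\log\gamma(1,e^{\eps})\in(0,\eps),\qquad \eta=(\eps-\beta)/N,\qquad \rho=e^{\beta+\eta},
\]
and
\[
\setA=\{\rho B_1^{T},\dots,\rho B_m^{T},\ I\}.
\]
By (C1) every matrix $v_iy_j^{T}$ is a product of the $B_l$. By (C3) these products span all matrices, so $\setA$ is irreducible.

With $Sf(x)=\max_lf(B_l^{T}x)$ we have $Tf=\max\{\rho Sf,f\}$. The function
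\[
f^{*}(x)=\sup_\Pi|\ip{\Pi v_0}x|,
\]
where $\Pi$ runs over all words in the $B_l$, is a finite norm by (C2) and (C3). Since $v_0$ is fixed by a nonempty word, $Sf^{*}=f^{*}$. Hence $Tf^{*}=\rho f^{*}$.

\emph{The initial norm.} We have $v_0=E_{t_0}\bar v_0$, where $\bar v_0\in\R^{m-1}$ comes from the preceding step of the induction. Put $z=E_{t_0-\tau}\bar v_0$. Then $z_1=e^{\tau}(v_0)_1$ and $|z-v_0|\le C\tau$. Here and below $C$ denotes constants depending only on $m$. From \eqref{E-EFG} and $0\le\Lambda\le I$ we get, for all $s\ge0$,
\begin{equation}\label{E-z}
0\le B_lG^{s}z\le B_lG^{M-1}v_0\quad(l<m),\qquad 0\le\ip{y_j}{G^{s}z}\le1.
\end{equation}
Let $U$ consist of all vectors $(1-\eps)\Pi z$, and of all vectors $\Pi v_i$ with $\Pi$ not regular at $i$. This set is invariant under every $B_l$. By (C2) and \eqref{E-z}, $0\le\ip{y_j}u\le1-\eps$ for all $u\in U$ and all $j$. Define
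\[
f_0(x)=\max\Bigl\{\sup_{u\in U}|\ip ux|,\ \max_{0\le i<N}e^{\eta i}|\ip{v_i}x|\Bigr\}.
\]
By (C3), $|\ip zx|\le(1+C\tau)f^{*}(x)$. The same bound holds for $\Pi z$, because $Sf^{*}=f^{*}$. Therefore
\begin{equation}\label{E-f0}
f^{*}\le f_0\le\max\{e^{\eps},1+C\tau\}f^{*}.
\end{equation}

\emph{The iteration.} We claim that
\begin{equation}\label{E-stall}
\rho_n^{-}=1\quad\text{and}\quad\rho_n^{+}=e^{\eps}\qquad\text{whenever }\eta n\le\tau-3\eps.
\end{equation}
Suppose that this holds for all smaller indices. Then $\gamma_j=e^{\beta}>1$ for $j<n$, and so $f_n=\max_{s\le n}e^{\eta s}S^{s}f_0$. Thus $f_n(x)$ is the supremum of $|\ip wx|$ over the vectors
\begin{equation}\label{E-gen}
w=e^{\eta s}\Pi u\quad(u\in U),\qquad w=e^{\eta(s+i)}\Pi v_i\quad(0\le i<N),
\end{equation}
where $\Pi$ has length $s\le n$.

Each $B_lv_i$ either lies in $U$ or equals $v_{i+1}$. Hence $Sf_0\le e^{\eta(N-1)}f_0$, and
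\[
\rho_n^{+}\le\rho_0^{+}\le\rho e^{\eta(N-1)}=e^{\eps}.
\]
For the reverse inequality, evaluate \eqref{E-gen} at $y_n$. The vectors of the first kind give at most $e^{\eta n}$. So do those of the second kind with $s+i\equiv n\pmod N$, because then $s+i\le n$. By (C2) the others give at most $(1-\eps)e^{\eta(n+N-1)}\le e^{\eta n}$. So $f_n(y_n)\le e^{\eta n}$. The regular word of length $n+1$ takes $v_{N-1}$ to $v_n$, whence $Sf_n(y_n)\ge e^{\eta(n+N-1)}$. This proves $\rho_n^{+}=e^{\eps}$.

Since $I\in\setA$, we have $\rho_n^{-}\ge1$. For the reverse inequality, evaluate at $\be_1$. As $G^{T}\be_1=e^{-\kappa}\be_1$ and $\rho\le e^{\eps}\le e^{\kappa}$, we have $\rho f_n(G^{T}\be_1)\le f_n(\be_1)$. For $l<m$, (C4) and \eqref{E-z} give
\[
\rho f_n(B_l^{T}\be_1)\le\rho e^{\eta(n+N-1)}(v_0)_1=e^{\eps+\eta n}(v_0)_1\le(1-\eps)z_1\le f_n(\be_1).
\]
Hence $Tf_n(\be_1)=f_n(\be_1)$, and \eqref{E-stall} is proved.

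\emph{Choice of constants.} Given $n$ and $D\le1$, put $\tau=c'D$, where $c'=c'(m)\le1/4$ is so small that $1+C\tau\le e^{D}$ in \eqref{E-f0}. Put
\[
\eps=c\min\{D,(D/n)^{2/(m+1)}\},\qquad M=\lfloor(2^{m+4}\eps)^{-1/2}\rfloor.
\]
If $c=c(m)$ is small enough, then $M\ge2$, $\eps\le2^{-m}\kappa^{2}$, $3\eps\le\tau/2$, and
\[
\eta n\le n\eps/M^{m-1}\le Cn\eps^{(m+1)/2}\le Cc^{(m+1)/2}D\le\tau/2.
\]
Now \eqref{E-f0} gives $d(f_0,f^{*})\le D$, and \eqref{E-stall} gives $\delta_n=\eps$. \qed

\subsection{Compact sets: proof of Theorem~\ref{T-sharp}(ii)}

We place infinitely many cycles on the sphere and let them determine the error one after another.

\emph{The matrix set.} In the part of the unit sphere inside the open positive orthant, choose a point $o$, points $z_1,z_2,\dots$ spanning $\R^m$, and caps $\Omega_1,\Omega_2,\dots$. Do this so that each of the sets $\{o\}$, $\{z_\ell\}$, $\Omega_\ell$ is at positive distance from the union of the others. Take $D_\ell\in(0,1]$ such that $\ip u{u'}\le e^{-D_\ell}$ whenever $u$ lies in $\{z_\ell\}$ or in $\Omega_\ell$, and $u'$ lies in a different one of these sets.

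Small numbers $\Delta_\ell>0$ will be chosen successively. In $\Omega_\ell$ take points $u_{\ell,i}$, $0\le i<N_\ell$, whose pairwise inner products are at most $e^{-2\Delta_\ell}$. By packing we can have $N_\ell\ge c_\ell\Delta_\ell^{-(m-1)/2}\ge3$, with $c_\ell>0$ independent of $\Delta_\ell$. Put $n_0=0$ and
\[
\eta_\ell=\frac{2\Delta_\ell}{N_\ell},\qquad \alpha_\ell=\Delta_\ell-\eta_\ell,\qquad
L_\ell=\Bigl\lfloor\frac{D_\ell}{8\Delta_\ell}\Bigr\rfloor,\qquad n_\ell=L_\ell N_\ell-1.
\]
By compactness, for every $\xi\in(0,1]$ there is $\sigma(\xi)>0$ such that
\begin{equation}\label{E-sigma}
\log\gamma(e^{-b},e^{a})\le-\sigma(\xi)\qquad(\xi\le b\le1,\ \ 0\le a\le\sigma(\xi)).
\end{equation}
For small $\Delta_\ell$, the equation $\log\gamma(e^{-b},e^{\alpha_\ell})=-\eta_\ell$ therefore has a largest root $b=\beta_\ell$ in $[0,1]$. We have $\beta_\ell>\eta_\ell$, $\beta_\ell\to0$ as $\Delta_\ell\to0$, and
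\begin{equation}\label{E-root}
\log\gamma(e^{-b},e^{\alpha_\ell})\le-\eta_\ell\qquad(\beta_\ell\le b\le1).
\end{equation}
We take $\Delta_\ell$ so small that $\alpha_\ell,\beta_\ell,\eta_\ell$ decrease with $\ell$ and $n_\ell$ increases. Two more smallness conditions appear below.

Form a graph on the nodes $o,z_\ell,u_{\ell,i}$ with the following edges:
\begin{itemize}
\item $o\to o$, $o\to z_\ell$, $o\to u_{\ell,0}$, and $u_{\ell,i}\to u_{\ell,i+1}$ for $i<N_\ell-1$, all of cost $0$;
\item $z_\ell\to z_\ell$ of cost $\beta_\ell$, and $u_{\ell,N_\ell-1}\to u_{\ell,0}$ of cost $\Delta_\ell$.
\end{itemize}
Assign to an edge $u\to u'$ of cost $c$ the matrix $e^{-c}u(u')^{T}$, and let $\setA$ be the closure of the set of these matrices. All have Euclidean norm at most $1$, and $oo^{T}\in\setA$, so $\rho=1$. A nonzero invariant subspace contains $o$ (apply the matrices $oz_\ell^{T}$), and then every $z_\ell$ (apply $z_\ell z_\ell^{T}$). So $\setA$ is irreducible.

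\emph{Reduction to the graph.} For a bounded function $w$ on the nodes, put
\[
f[w](x)=\sup_ue^{w(u)}|\ip ux|,\qquad \cT w(u')=\max_{u\to u'}\{w(u)-\mathrm{cost}(u\to u')\}.
\]
Call $w$ \emph{exposed} if $f[w](u)=e^{w(u)}$ at every node. For such $w$ we have $Tf[w]=f[\cT w]$. Exposed functions are closed under finite maxima and addition of constants.

Let $f_0=f[w_0]$, where $w_0(o)=0$, $w_0(z_\ell)=D_\ell$, $w_0(u_{\ell,i})=H_\ell(-i)$, and
\[
H_\ell(s)=\Delta_\ell\max\{0,\ L_\ell-2s/N_\ell+\lfloor s/N_\ell\rfloor\}.
\]
Since $H_\ell(s+N_\ell)=\max\{0,H_\ell(s)-\Delta_\ell\}$, we have $\cT^{n}w_0(u_{\ell,i})=H_\ell(n-i)$. The values of $\cT^{n}w_0$ at $z_\ell$ and on the $\ell$th cycle lie in $[0,D_\ell]$, and on that cycle they differ by at most $2\Delta_\ell$. So all the functions $\cT^{n}w_0$ are exposed.

The increment $H_\ell(s+1)-H_\ell(s)$ equals $\alpha_\ell$ if $s+1$ is a multiple of $N_\ell$ smaller than $L_\ell N_\ell$. Otherwise it lies in $[-\eta_\ell,0]$. Consequently:
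\begin{itemize}
\item[($*$)] on the $\ell$th cycle, $\cT^{n+1}w_0-\cT^{n}w_0$ is at least $-\eta_\ell$; its maximum equals $\alpha_\ell$ for $n<n_\ell$ and is at most $0$ for $n=n_\ell$.
\end{itemize}

As long as the numbers $g_j=\log\gamma_j$, $j<n$, are negative, $f_n$ is a multiple of $f[w_n]$, where
\begin{equation}\label{E-w}
w_{j+1}=\max\{w_j+g_j,\ \cT w_j\},\qquad w_j(o)=0,\qquad 0\le w_j\le1.
\end{equation}
Both $w_n$ and $\cT w_n$ are exposed. Hence, with $r_n=\cT w_n-w_n$, we have $a_n=\sup r_n$ and $b_n=-\inf r_n\le1$. Note also that $r_n(z_k)=-\min\{\beta_k,w_n(z_k)\}$.

\emph{The iteration.} We prove by induction on $n$ that
\begin{equation}\label{E-stage}
a_n=\alpha_\ell,\qquad b_n\ge\beta_\ell,\qquad g_n\le-\eta_\ell\qquad(n_{\ell-1}\le n<n_\ell).
\end{equation}
Fix such an $n$ and assume the claim for all smaller indices. Call the nodes $z_k,u_{k,i}$ with $k<\ell$ \emph{old}.

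For every $k$ and $j<\min\{n,n_k\}$ we have $g_j\le-\eta_k$. By ($*$) and \eqref{E-w}, it follows that $w_j=\cT^{j}w_0$ on the $k$th cycle for $j\le\min\{n,n_k\}$. For $k<\ell$, the inequality $\cT w_j\le w_j$ thus holds on that cycle and at $o$ when $j=n_k$. It persists afterwards, because no edge enters this set of nodes, and the step \eqref{E-w} is monotone and commutes with $\cT$.

So for $n_{\ell-1}\le j\le n$ we have $r_j\le0$ at the old nodes and $-\beta_\ell\le r_j\le\alpha_\ell$ at all other nodes. The value $\alpha_\ell$ is attained on the $\ell$th cycle. Hence $a_n=\alpha_\ell$. By \eqref{E-root}, the other two claims will follow once we show that $w_n(z_\ell)\ge\beta_\ell$.

Let $\Sigma_j$ be the sum of $w_j$ over the old nodes. It is nonincreasing for $n_{\ell-1}\le j\le n$. Every closed path among the old nodes has positive cost. So there is $s$, depending only on the old part of the graph, such that $\cT^{s}w_j=0$ at the old nodes. Since $\cT^{s}w_j\ge w_j-sb_j$, we obtain
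\[
\Sigma_j\le Kb_j\le K,
\]
where $K\ge1$ depends only on the old part. Put $\xi=D_\ell/(4K)$, and take $\Delta_\ell$ so small that
\begin{equation}\label{E-small}
\alpha_\ell\le\sigma(\xi),\qquad \bigl(n_{\ell-1}+K/\sigma(\xi)+1\bigr)\beta_\ell\le D_\ell/2.
\end{equation}
This condition does not depend on $n$.

Step $j$ lowers the value at $z_\ell$ by at most $\min\{|g_j|,\beta_\ell\}$. The steps $j<n_{\ell-1}$ lower it by at most $n_{\ell-1}\beta_\ell$ in total. The later steps with $b_j=\beta_\ell$ have $|g_j|=\eta_\ell$, and lower it by at most $n_\ell\eta_\ell\le D_\ell/4$.

At each remaining step $b_j>\beta_\ell$, so $r_j=-b_j\le g_j$ at some old node. Hence $\Sigma_{j+1}\le\Sigma_j-|g_j|$. By \eqref{E-sigma}, at most $K/\sigma(\xi)$ of these steps have $b_j\ge\xi$. For those with $b_j<\xi$, the sum of the $|g_j|$ is at most $K\xi=D_\ell/4$. Adding up and using \eqref{E-small}, we get $w_n(z_\ell)\ge\beta_\ell$. This proves \eqref{E-stage}.

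For $n=n_\ell-1$ we now have $\delta_n\ge\alpha_\ell+\beta_\ell\ge\Delta_\ell$. Also $n^{2/(m+1)}\Delta_\ell\ge c'_\ell$, where $c'_\ell>0$ does not depend on the small number $\Delta_\ell$. Our last condition on $\Delta_\ell$ is that this $n$ be large enough to have $\psi_n\le c'_\ell$. Then $\delta_n\ge\psi_nn^{-2/(m+1)}$. \qed

\subsection{Two examples with rotations}

The first example shows that the dimension matters even for one fixed pair of matrices, and at every step.

\begin{example}\label{Ex-pair}
Let $m=2k$ and $\gamma(t,s)=\sqrt{ts}$. Let $R$ be the direct sum of the plane rotations through the angles $\pi\omega_j$, where $\omega_j=2^{j/(k+1)}$, $1\le j\le k$. These numbers are badly approximable \cite[Ch.~V]{Cas}, that is, $\max_j\operatorname{dist}(s\omega_j,\mathbb Z)\ge cs^{-1/k}$ for all integers $s\ge1$ and some $c>0$. Put $v=k^{-1/2}(1,0,\dots,1,0)^{T}$ and
\[
\setA=\{R,\ \tfrac12vv^{T}\},\qquad f_0(x)=\max\{|x|/2,\ |\ip vx|\}.
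\]
The vector $v$ is cyclic for $R$ and $R^{T}$, so $\setA$ is irreducible. For norms between $|x|/2$ and $|x|$ we have $Tf=f\circ R$. In particular $\rho=1$.

If $\gamma_j=1$ for $j<n$, then $f_n=\max_{s\le n}f_0\circ R^{s}$. The involution $\diag(1,-1,\dots,1,-1)R^{n+1}$ interchanges $f_n$ and $Tf_n$. Hence $\rho_n^{+}\rho_n^{-}=1$ and $\gamma_n=1$. So the formula for $f_n$ holds for all $n$. Now $f_n(v)=1$, while
\[
|\ip v{R^{s}v}|\le\frac1k\sum_j|\cos\pi s\omega_j|\le1-c's^{-2/k}\qquad(s\ge1).
\]
Evaluating $Tf_n$ at $v$ gives $\delta_n\ge c''n^{-4/m}$ for all $n\ge1$, with $c''>0$.
\end{example}

The second example concerns the accuracy of the norms.

\begin{example}\label{Ex-norms}
\emph{For every positive sequence $\psi_n\to0$ there is an irreducible set, consisting of one $2\times2$ matrix, with the following property. If $f_0=\|\cdot\|_\infty$, then for every choice of the parameters and every Barabanov norm $f^{*}$ we have $d(f_n,f^{*})>\psi_n$ for infinitely many $n$.}

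Let $\setA$ consist of the rotation $R_\omega$ through the angle $\pi\omega$, with $\omega$ irrational. Its Barabanov norms are the multiples of $|x|$, and $f_n=\max_{s\le n}c_sf_0\circ R_\omega^{s}$. Replace $\omega$ in this formula by $p/q$, keeping the coefficients, and call the result $h$. Then $d(f_n,h)\le2\sqrt2\,\pi n|\omega-p/q|$. The unit ball of $h$ is a polygon with at most $4q$ sides, so $d(h,f^{*})\ge-\log\cos\frac{\pi}{4q}\ge\frac1{4q^{2}}$. Thus
\[
d(f_n,f^{*})\ge\frac1{4q^{2}}-9n\Bigl|\omega-\frac pq\Bigr|.
\]
For each $k$, consider the set of real $\omega$ for which the right side exceeds $\psi_n$ for some $n\ge k$ and some $p/q$. It is open and contains all rationals. By Baire's theorem, some irrational $\omega$ belongs to all these sets.
\end{example}

\section{Concluding remarks}\label{S-rem}

Main Theorem and Theorem~\ref{T-sharp} answer the question of \cite{Koz} about the rate of convergence, both in the worst case over finite sets and for individual compact sets. For bounded $D$, the three classical means need of order $\eps^{-(m+1)/2}$ steps to reach accuracy $\eps$ in the worst case, and no averaging function does better. Alternating two means reduces this to $O(1/\eps)$ steps of the same form.

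The question about the accuracy of the norms has a negative answer in the following sense. In Example~\ref{Ex-norms} the geometric mean gives $\delta_n\le Cn^{-2/3}$ with an absolute constant, while the norms converge arbitrarily slowly. So there is no function $\Psi$ tending to $0$ at $0$ such that $d(f_n,\lim_j f_j^{\circ})\le C(\setA,f_0)\Psi(\delta_n)$ for all irreducible sets.

Two questions are not settled here. The finite sets in Theorem~\ref{T-sharp}(i) depend on $n$, and the fixed set in Theorem~\ref{T-sharp}(ii) is infinite.

\begin{problem}
Find the supremum of the exponents $\nu$ such that $\delta_n=O(n^{-\nu})$ for every fixed finite irreducible set of $m\times m$ matrices and every initial norm.
\end{problem}

For the geometric mean and even $m$, this supremum lies between $2/(m+1)$ and $4/m$, by Main Theorem and Example~\ref{Ex-pair}.

All our estimates count exact steps, whereas the description of $f_n$ may grow with $n$.

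\begin{problem}
Estimate the arithmetic cost of the schemes of Theorem~\ref{T-fast} when the norms are rounded to polyhedral norms after each step.
\end{problem}

\end{document}
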